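\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RR}{\mathbf{R}}

\title[Monotonicity formulas from one test function]{Colding's monotonicity formulas from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Colding's three monotonicity formulas for the Green's function $G$.  Set $b=G^{\frac{1}{2-n}}$, test the Bochner formula for $b^2$ against a function of $b$, and move the extra derivatives onto the test function.  Apart from the Hessian and Ricci terms, all that remains is a multiple of $|\nabla b|^4$.  This identity is the first formula in weak form, and the other two follow by calculus in one variable.

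We also include a short proof of the sharp gradient estimate and its rigidity, using neither the Cheng-Yau estimate nor a cone theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the three monotonicity formulas of Colding, \cite{C}, and the sharp gradient estimate that goes with them.  The formulas are identities and require no assumption on the curvature.  Nonnegative Ricci curvature serves only to give their right hand sides a sign.

The model is the Bishop-Gromov theorem, by which the scale invariant volumes of spheres and balls decrease when $\Ric\geq 0$.  Colding replaced the distance to a point $x$ by
\begin{align}
b=G^{\frac{1}{2-n}}\, ,
\end{align}
where $G$ is the Green's function with pole $x$ and $n\geq 3$ is the dimension.  In place of area and volume he used
\begin{align}  \label{e:AV}
A(r)=r^{1-n}\int_{b=r}|\nabla b|^3\, ,\qquad V(r)=r^{-n}\int_{b\leq r}|\nabla b|^4\, .
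\end{align}
The gain is that derivatives can be computed exactly in terms of
\begin{align}  \label{e:Q}
Q=\left|\Hess_{b^2}-\frac{\Delta b^2}{n}\,g\right|^2+\Ric (\nabla b^2,\nabla b^2)\, ,
\end{align}
which measures how far $M$ is from being a cone.  For example, the first formula states that the derivative of $A-2(n-1)\,V$ is $\frac{1}{2}\,r^{-1-n}\int_{b\leq r}Q$.

We recall how these formulas have been proven.  In \cite{C} the first one comes from differentiating a level set integral and then using the Bochner formula and Stokes' theorem.  The other two need a pointwise formula for $\Delta |\nabla b|^2$, which is recast once for $|\nabla b|^2\,G$ and once for a drift Laplacian.  Colding-Minicozzi, \cite{CM}, treat other powers of $|\nabla b|$, starting from the divergence of the trace-free Hessian, and Agostiniani-Fogagnolo-Mazzieri, \cite{AFM}, work in a conformal metric.  Y.-Z. Wang, \cite{W}, recently derived all three formulas, also for the $p$-Laplacian, from a single pointwise equation; he notes that two of them follow from the third by weighted integration.  Each of these proofs first finds a differential identity for $|\nabla b|$ and then integrates it between level sets.

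Both of these steps can be left out.  Since $G$ is harmonic, the Laplacian of any function of $b$ is a function of $b$ times $|\nabla b|^2$, and so is the inner product of the gradients of two such functions.  Substituting into the integrated Bochner formula therefore gives at once, for a cutoff function $\phi$,
\begin{align}  \label{e:key}
\frac{1}{2}\int_M\phi(b)\,Q=\int_M\left[b^2\,\phi''(b)+(3n-1)\,b\,\phi'(b)+2n(n-1)\,\phi(b)\right]\,|\nabla b|^4\, .
\end{align}
By the coarea formula this is an ordinary differential equation relating $A$, $V$, and $\int_{b\leq r}Q$.  That equation is the first formula, Theorem \ref{t:first}, and its derivative gives the other two, Theorem \ref{t:second}.  The derivation never differentiates $|\nabla b|$ or a level set integral, and it produces no boundary terms, on level sets or at the pole.  The differentiability of $A$, even at critical values of $b$, is part of the conclusion.

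The integrated Bochner formula is of course standard.  It is the basic tool on $\mathrm{RCD}$ spaces, where Gigli-Violo, \cite{GV}, and Z. Huang, \cite{H}, have proven monotonicity for these and related quantities.  Huang's argument, which combines the Bochner inequality with a Gauss-Green formula on sublevel sets, is the closest in spirit to ours.  One may also regard \eqref{e:key} as Reilly's formula, \cite{R}, for $b^2$ on $\{b\leq r\}$, averaged over $r$.  Our contribution is the observation that the substitution closes up by itself and yields all three exact formulas.

Section \ref{s:gradient} proves Colding's estimate $|\nabla b|\leq 1$ and the monotonicity of $A$ and $V$.  The ideas there are not new.  Cabr\'e-Catino-Mari-Mastrolia-Roncoroni, \cite{CCMMR}, recover the estimate, in greater generality, from the classical subharmonicity of $|\nabla G|^{\frac{n-2}{n-1}}$; cf.\ also \cite{CM}.  We combine that subharmonicity with the cutoff argument behind Yau's $L^p$ Liouville theorem, \cite{Y}.  This replaces the Laplacian comparison theorem, the Cheng-Yau estimate, and the barrier used in \cite{C}.

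We do not revisit the further results of \cite{C} on limits at infinity, distance to cones, and the heat kernel.

\section{Monotonicity formulas}  \label{s:monotone}

Let $M^n$ be a smooth connected Riemannian manifold with $n\geq 3$, fix $x\in M$, and let $d$ be the distance to $x$.  Throughout, $G$ is a positive harmonic function on $M\setminus\{x\}$ with $d^{n-2}\,G\to 1$ at $x$ and $G\to 0$ at infinity.  Thus $b$, extended by $b(x)=0$, is proper.  Nothing is assumed about the curvature in this section.

This is the setting of \cite{C}.  It includes the minimal positive Green's function on any complete nonparabolic manifold with $\Ric\geq 0$, since there $G\leq C\int_d^{\infty}\frac{s\,ds}{\Vol (B_s(x))}<\infty$ by \cite{LY}, \cite{V}.

We write $\omega$ for the volume of the unit sphere in $\RR^n$ and set
\begin{align}
P(r)=\int_{b\leq r}Q\, .
\end{align}
The equation $\Delta G=0$ is equivalent to each of
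\begin{align}  \label{e:harm}
\Delta b=(n-1)\,\frac{|\nabla b|^2}{b}\, ,\qquad \Delta b^2=2n\,|\nabla b|^2\, .
\end{align}

\subsection{The pole and the level sets}

We begin with two routine lemmas.

\begin{Lem}  \label{l:pole}
The function $b^2$ is $C^2$ on all of $M$.  At $x$ we have $\Hess_{b^2}=2\,g$ and $|\nabla b|\to 1$, and as $r\to 0$ both $A$ and $n\,V$ tend to $\omega$.  For every regular value $r$
\begin{align}  \label{e:flux}
r^{1-n}\int_{b=r}|\nabla b|=\omega\, .
\end{align}
\end{Lem}

\begin{proof}
In normal coordinates $y$ at $x$, the function $\epsilon^{n-2}\,G(\epsilon y)$ is harmonic for the metric $g_{ij}(\epsilon y)$.  As $\epsilon\to 0$, it converges to $|y|^{2-n}$ locally uniformly on $\RR^n\setminus\{0\}$, and hence locally in $C^2$ by the interior Schauder estimates.  Thus $\partial^k(b^2-|y|^2)=o(|y|^{2-k})$ for $k=0,1,2$, and the rescaled level sets converge in $C^1$ to the unit sphere.  This proves all the claims at $x$, and shows that the left side of \eqref{e:flux} tends to $\omega$ as $r\to 0$.  That side is the flux of $-\nabla G/(n-2)$, so it does not depend on $r$.
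\end{proof}

The second lemma takes care of the critical values of $b$.

\begin{Lem}  \label{l:cont}
The functions $A$ and $P$ are continuous on $(0,\infty)$.
\end{Lem}

\begin{proof}
For $\delta>0$ set $A_{\delta}(r)=r^{1-n}\int_{b=r}(|\nabla b|^2-\delta)_+\,|\nabla b|$.  This is continuous, since the integrand is supported away from the critical points.  If $\delta'<\delta$, then \eqref{e:flux} gives $0\leq A_{\delta'}-A_{\delta}\leq \delta\,\omega$ at regular values, hence everywhere by Sard's theorem.  So $A_{\delta}\to A$ uniformly as $\delta\to 0$.

The gradient of a smooth function vanishes almost everywhere in $M$ on each of its level sets.  Applying this to $b^2$ and to its partial derivatives shows that $\int_{\{b=r\}}|Q|\,d\Vol_M=0$, so $P$ has no jumps.
\end{proof}

The coarea formula now gives
\begin{align}  \label{e:coarea}
r^n\,V(r)=\int_0^r s^{n-1}\,A(s)\,ds\, ,\qquad\text{so}\qquad r\,V'=A-n\,V\, .
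\end{align}

\subsection{The first formula}

\begin{Thm}  \label{t:first}
(Colding, \cite{C}.)  The function $A$ is $C^1$, and for all $r>0$
\begin{align}  \label{e:first}
\left(A-2(n-1)\,V\right)'=\frac{1}{2}\,r^{-1-n}\int_{b\leq r}Q\, .
\end{align}
\end{Thm}

\begin{proof}
Multiply the Bochner formula
\begin{align*}
\frac{1}{2}\,\Delta |\nabla u|^2=|\Hess_u|^2+\Ric(\nabla u,\nabla u)+\langle\nabla \Delta u,\nabla u\rangle
\end{align*}
by $\varphi\in C_c^{\infty}(M)$ and integrate by parts to get
\begin{align}  \label{e:bochner}
\int_M\varphi\,\left(|\Hess_u|^2+\Ric(\nabla u,\nabla u)\right)=\int_M\left(\frac{1}{2}\,|\nabla u|^2\,\Delta\varphi+\Delta u\,\dv(\varphi\,\nabla u)\right)\, .
\end{align}
Only two derivatives of $u$ appear, so by approximation this holds for every $u\in C^2(M)$.

Given $\psi\in C_c^{\infty}((0,\infty))$, set $\phi(s)=\int_s^{\infty}\psi$ and take $u=b^2$ and $\varphi=\phi(b)$.  The function $\varphi$ is constant near $x$, so it lies in $C_c^{\infty}(M)$.  By \eqref{e:harm}, each of the four factors on the right of \eqref{e:bochner} is a multiple of $|\nabla b|^2$:
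\begin{align*}
|\nabla u|^2&=4\,b^2\,|\nabla b|^2\, , & \Delta\varphi&=\left(\phi''+\frac{n-1}{b}\,\phi'\right)|\nabla b|^2\, ,\\
\Delta u&=2n\,|\nabla b|^2\, , & \dv(\varphi\,\nabla u)&=\left(2\,b\,\phi'+2n\,\phi\right)|\nabla b|^2\, .
\end{align*}
Insert these, subtract the integral of $\varphi\,(\Delta u)^2/n=4n\,\phi\,|\nabla b|^4$ from both sides to make the Hessian trace-free, and divide by $2$.  The result is \eqref{e:key}.

Apply Fubini's theorem to the two terms of \eqref{e:key} that contain $\phi$, and the coarea formula to those that contain $\phi'=-\psi$ and $\phi''=-\psi'$.  This gives
\begin{align*}
\frac{1}{2}\int_0^{\infty}\psi\,P\,dr=\int_0^{\infty}\left[-\psi'\,r^{n+1}A-(3n-1)\,\psi\,r^nA+2n(n-1)\,\psi\,r^nV\right]dr\, .
\end{align*}
As $\psi$ is arbitrary, we have in the sense of distributions
\begin{align}  \label{e:ode}
\frac{1}{2}\,P=(r^{n+1}A)'-(3n-1)\,r^nA+2n(n-1)\,r^nV\, .
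\end{align}
Since $P$, $A$, and $V$ are continuous, $A$ is $C^1$.  The right side of \eqref{e:ode} is $r^{n+1}A'-2(n-1)\,r^n\,(A-n\,V)$, which equals $r^{n+1}\,(A-2(n-1)\,V)'$ by \eqref{e:coarea}.
\end{proof}

\subsection{The second and third formulas}

These need no further geometry.

\begin{Thm}  \label{t:second}
(Colding, \cite{C}.)  The function $Q\,b^{-n}$ is integrable near $x$, and for all $r>0$ and $r_2>r_1>0$
\begin{align}
\left(r^{2-n}\,[A-\omega]\right)'&=\frac{1}{2}\,r^{1-n}\int_{b\leq r}Q\,b^{-n}\, ,\label{e:second}\\
r_2^{3-n}\,A'(r_2)-r_1^{3-n}\,A'(r_1)&=\frac{1}{2}\int_{r_1\leq b\leq r_2}Q\,b^{2-2n}\, .\label{e:third}
\end{align}
\end{Thm}

\begin{proof}
Differentiate \eqref{e:ode} as a distribution and use $(r^nV)'=r^{n-1}A$.  The terms in $A$ cancel and leave $\frac{1}{2}\,P'=r^{n+1}A''+(3-n)\,r^nA'$, that is,
\begin{align}
\frac{1}{2}\,P'=r^{2n-2}\,\left(r^{3-n}A'\right)'=r^n\,\left(r\,A'-(n-2)\,A\right)'\, .
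\end{align}
Here $P'$ is the image of the measure $Q\,d\Vol$ under $b$, and it has no atoms.  Dividing by $r^{2n-2}$ and integrating gives \eqref{e:third}.  Dividing by $r^n$ instead gives
\begin{align}  \label{e:annulus}
\Big[s\,A'(s)-(n-2)\,A(s)\Big]_{s=\epsilon}^{s=r}=\frac{1}{2}\int_{\epsilon\leq b\leq r}Q\,b^{-n}\, .
\end{align}

Let $\epsilon\to 0$.  By Lemma \ref{l:pole}, $Q$ is continuous with $Q(x)=0$, so $P(\epsilon)=o(\epsilon^n)$.  Hence \eqref{e:first} and the same lemma give
\begin{align*}
\epsilon\,A'(\epsilon)=\frac{1}{2}\,\epsilon^{-n}\,P(\epsilon)+2(n-1)\,(A-n\,V)(\epsilon)\to 0\, ,\qquad A(\epsilon)\to\omega\, .
\end{align*}
Near $x$ we have $Q\geq -C\,b^2$, so the negative part of $Q\,b^{-n}$ is integrable.  By \eqref{e:annulus} and monotone convergence so is the positive part, and
\begin{align}  \label{e:second2}
r\,A'-(n-2)\,(A-\omega)=\frac{1}{2}\int_{b\leq r}Q\,b^{-n}\, .
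\end{align}
This is \eqref{e:second} multiplied by $r^{n-1}$.
\end{proof}

If $V_{\infty}(r)=\int_1^r(A(s)-\omega)\,\frac{ds}{s}$, then the left side of \eqref{e:second2} is $r\,(A-(n-2)\,V_{\infty})'$; this is the other form that the second formula takes in \cite{C}.  The identity \eqref{e:key} also explains the weights $b^{-n}$ and $b^{2-2n}$: they are the two powers that make its bracket vanish.

\section{The sharp gradient estimate}  \label{s:gradient}

From now on $M$ is complete with $\Ric\geq 0$.  Then $Q\geq 0$, so by Theorems \ref{t:first} and \ref{t:second}
\begin{align}  \label{e:three}
A-2(n-1)\,V\, ,\qquad r^{2-n}\,(A-\omega)\, ,\qquad r^{3-n}\,A'
\end{align}
are nondecreasing.

\begin{Thm}  \label{t:gradient}
(Colding, \cite{C}.)  We have $|\nabla b|\leq 1$ on $M\setminus\{x\}$.  If equality holds at one point, then $M$ is isometric to $\RR^n$ and $b=d$.
\end{Thm}

\begin{proof}
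Set $\beta=\frac{n-2}{n-1}$ and $a=|\nabla G|$.  The eigenvalues of $\Hess_G$ sum to zero, so by the Cauchy-Schwarz inequality the square of each is at most $\frac{n-1}{n}\,|\Hess_G|^2$.  Where $a>0$, the Bochner formula therefore gives
\begin{align*}
a\,\Delta a\geq |\Hess_G|^2-|\nabla a|^2\geq \frac{1}{n-1}\,|\nabla a|^2=(1-\beta)\,|\nabla a|^2\, ,
\end{align*}
which says that $\Delta a^{\beta}\geq 0$.  Thus
\begin{align}
v=\left(\frac{a}{n-2}\right)^{\beta}=|\nabla b|^{\beta}\,G
\end{align}
is smooth and subharmonic where it is positive.

Fix $c>1$ and set $f=(v-c\,G)_+$ and $p=2/\beta>2$.  By Lemma \ref{l:pole}, $f$ vanishes near $x$.  Moreover, $f^p\leq |\nabla G|^2$, and \eqref{e:flux} and the coarea formula give $\int_{b\geq r}|\nabla G|^2=(n-2)\,\omega\,r^{2-n}$.  Hence $f\in L^p(M)$.

Let $\eta$ be $1$ on $B_R(x)$ and $0$ outside $B_{2R}(x)$, with $|\nabla\eta|\leq 1/R$.  The Lipschitz function $\eta^2f^{p-1}$ has compact support in $\{v>0\}\subset M\setminus\{x\}$.  Multiply $\Delta(v-c\,G)\geq 0$ by it and integrate by parts to get
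\begin{align*}
(p-1)\int_M\eta^2\,f^{p-2}\,|\nabla f|^2\leq 2\int_M|\eta|\,f^{p-1}\,|\nabla\eta|\,|\nabla f|\, .
\end{align*}
By the Cauchy-Schwarz inequality, $\int_{B_R(x)}f^{p-2}\,|\nabla f|^2\leq 4\,R^{-2}\int_Mf^p$.  Letting $R\to\infty$ shows that $f$ is constant, so $f=0$.  Letting $c\to 1$ gives $|\nabla b|\leq 1$.

Suppose that equality holds somewhere.  The function $v-G\leq 0$ is subharmonic near each of its zeros, so the strong maximum principle gives $|\nabla b|\equiv 1$.  Then $A=n\,V=\omega$ by \eqref{e:flux} and \eqref{e:coarea}, so $Q\equiv 0$ by \eqref{e:first}, and $\Hess_{b^2}=2\,g$.  Therefore $b^2=t^2$ along every unit speed geodesic from $x$.  It follows that $b=d$ and that all of these geodesics minimize, so normal coordinates $y$ are global.  The Lie derivative of $g$ along $y^i\partial_i=\frac{1}{2}\,\nabla b^2$ is $\Hess_{b^2}=2\,g$.  This means that the $g_{ij}$ are constant along rays, so $g_{ij}=\delta_{ij}$.
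\end{proof}

\subsection{Consequences for $A$ and $V$}

\begin{Cor}
(Colding, \cite{C}.)  The functions $A$, $V$, and $V_{\infty}$ are nonincreasing, and $A\leq n\,V\leq \omega$.  Unless $M$ is $\RR^n$, the first two quantities in \eqref{e:three} have positive derivative at every $r>0$.
\end{Cor}

\begin{proof}
Theorem \ref{t:gradient} and \eqref{e:flux} give $A\leq\omega$, so $V_{\infty}'\leq 0$.  If $A'(r_0)>0$, then \eqref{e:third} would give $A'(r)\geq A'(r_0)$ for all $r\geq r_0$, and $A$ would be unbounded.  Hence $A'\leq 0$.  The claims about $V$ follow from $V(r)=\int_0^1t^{n-1}\,A(tr)\,dt$.

If one of the two derivatives vanishes at some $r$, then $Q=0$ near $x$, so $\Hess_{b^2}=2\,|\nabla b|^2\,g$ there.  Differentiating $|\nabla b^2|^2=4\,b^2\,|\nabla b|^2$ now gives $b^2\,\nabla|\nabla b|^2=0$.  Thus $|\nabla b|=1$ near $x$, and Theorem \ref{t:gradient} applies.
\end{proof}

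\end{document}
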